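\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\mur}{\mu_{\rm R}}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\Str}{Str}

\title{Four-dimensional loop integration without counterterms:\\ QCD and $H\to\gamma\gamma$ to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Four-dimensional regularization/renormalization (FDR) is known to reproduce QCD without counterterms up to two loops, the first example being the heavy-top $H\to\gamma\gamma$ amplitude. We show that its rule for deforming squared momenta becomes ambiguous at three loops, and we replace it by one that works at every order. The gauge fields are given a finite set of massive partners, labelled by four anticommuting variables. Every diagram is then ultraviolet convergent in four dimensions, with no higher derivatives and no preregulator, and the Slavnov--Taylor identities hold exactly. We prove that the resulting Green's functions, computed without counterterms, equal the $\MS$ ones up to a finite renormalization. In particular, the $H\to\gamma\gamma$ amplitude is correctly reproduced to all orders in $\alpha_S$ and for arbitrary quark masses. The one-loop conversion factors are given in closed form.
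\end{abstract}

\section{Introduction}

Precision Higgs physics relies on calculations with many loops. The QCD corrections to the top-mediated decay $H\to\gamma\gamma$, for example, are known at two~\cite{Djouadi}, three~\cite{Steinhauser,MM} and four loops~\cite{four}. These results rest on dimensional regularization (DR)~\cite{HV}, in which gauge invariance and unitarity are guaranteed at every order, at the cost of continuing the dimension and renormalizing order by order.

Several methods try to avoid this cost~\cite{review}. FDR~\cite{Pittau} redefines the loop integral so that it is finite and four-dimensional, and adds no counterterms to the Lagrangian. Donati and Pittau~\cite{DP} showed that it gives the correct two-loop $H\to\gamma\gamma$ amplitude for an infinitely heavy top quark. Page and Pittau~\cite{PP1} found that general two-loop diagrams need a further prescription for their subdiagrams. With it, they established by explicit calculation that FDR and $\MS$ are equivalent for off-shell QCD at two loops, and they later treated NNLO quark-pair corrections~\cite{PP2}. The related method of implicit regularization respects Bogoliubov's recursion at any order~\cite{CSN}, and its non-abelian tests have also reached two loops (see~\cite{Rosado} and references therein). To our knowledge, non-abelian gauge invariance has not been proven to all orders in either method. All-order regulators in four dimensions do exist, but the established ones use a lattice or higher covariant derivatives~\cite{Reisz,BS,AKMT}.

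In this paper we construct a four-dimensional loop integration, which we call \emph{graded FDR} (gFDR), and prove that it reproduces QCD without counterterms \emph{at any number of loops}. External photons, an external Higgs field and arbitrary quark masses are included. The method coincides with FDR on one-loop quark loops and treats gluons differently. A change is needed because the original rule can assign different values to the same three-loop integrand.

The construction uses several known ideas. The partners of the gluon are Pauli--Villars fields~\cite{PV}. They cancel divergences because anticommuting coordinates count as negative dimensions, as found by Parisi and Sourlas~\cite{PS}, and our power counting is modelled on that of supergraphs~\cite{GSR}. Obtaining regulator fields from a broken graded gauge symmetry is the idea of~\cite{AKMT}, and obtaining them from an extra dimension was proposed in~\cite{FS}. What we add is a realization in which every diagram converges separately, and the proof of its equivalence to $\MS$.

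Section~\ref{sec:def} contains the definition and the all-order proofs. Section~\ref{sec:H} applies them to $H\to\gamma\gamma$. The explicit calculations are in the appendices.

\section{Extending FDR to any number of loops}
\label{sec:def}

\subsection{FDR at one loop and at three loops}

We work in Euclidean space. FDR replaces each squared loop momentum by $\bar q^2=q^2+\mu^2$, in numerators as well as denominators. It then discards the divergent integrands whose denominators contain no scale but $\mu$ (the \emph{vacua}), lets $\mu\to0$, and replaces $\ln\mu$ by $\ln\mur$. In this process a $\mu^2$ in the numerator is counted like the squared momentum it came from~\cite{DP}.

At one loop there is an equivalent description. Let $\bar J(\sigma)$ be the integrand $J$ with $q^2\to q^2+\sigma$, and set
\begin{equation}
\label{eq:diff}
\Delta_\mu\bar J\equiv\bar J(0)-2\bar J(2\mu^2)+\bar J(4\mu^2)
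=\int_0^{2\mu^2}\!\!d\sigma\int_0^{2\mu^2}\!\!d\sigma'\;\bar J''(\sigma+\sigma')\,.
\end{equation}
This lowers the degree of divergence by four. For a function with an asymptotic expansion at \emph{large} $\mu$, define
\begin{equation}
\LIM\sum_{j,k}c_{jk}\,\mu^{2j}\ln^k\mu\equiv\sum_kc_{0k}\ln^k\mur\,.
\end{equation}
Then every infrared (IR) finite one-loop FDR integral of degree less than four is
\begin{equation}
\label{eq:one}
\int[d^4q]\,J=\LIM\int d^4q\;\Delta_\mu\bar J\,.
\end{equation}

To see this, evaluate both sides in $n=4-2\epsilon$ dimensions. The Taylor series of $\bar J(\sigma)$ in the external momenta and masses integrates to $\sum_jC_j\sigma^{j-\epsilon}$, where $C_0$ has at most a simple pole. The terms with $j\ge0$ are the vacua, and those with $j>0$ vanish as $\sigma\to0$. The left side of Eq.~(\ref{eq:one}) is thus the limit $\epsilon\to0$ of $\int d^nq\,J-C_0\mur^{-2\epsilon}$. The same series is the large-$\sigma$ expansion of $\int d^nq\,\bar J(\sigma)$. The right side is therefore the same expression with $C_0$ multiplied by $2^{1-\epsilon}-4^{-\epsilon}=1-(1-2^{-\epsilon})^2$, which is $1+{\cal O}(\epsilon^2)$.

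At three loops the original rule meets an obstacle. Let $q_1+q_2+q_3+q_4=0$ and $q_{1j}=q_1+q_j$. Then
\begin{equation}
\label{eq:stu}
\sum_{i=1}^4q_i^2-\sum_{j=2}^4q_{1j}^2=0\,,
\end{equation}
but barring the seven squares leaves $4\mu^2-3\mu^2$. This remainder survives integration. With $\bar D_i=\bar q_i^2+m^2$, we find in appendix~\ref{app:three}
\begin{equation}
\label{eq:mismatch}
\int[d^4q_1][d^4q_2][d^4q_3]\,
\frac{\sum_i\bar q_i^2-\sum_j\bar q_{1j}^2}{\bar D_1^2\bar D_2^2\bar D_3^2\bar D_4}
=-\frac74\,\pi^6\zeta(3)\,.
\end{equation}
So the result depends on how the numerator is written before it is barred. Leaving one square unbarred is no remedy, because it would no longer cancel its propagator. All seven are propagator momenta in QCD: they belong to the legs of a four-gluon vertex and to the three exchange diagrams that gauge invariance relates to it.

Eq.~(\ref{eq:mismatch}) does not show that any particular FDR amplitude is wrong. It shows that the general argument for gauge invariance does not extend as it stands. We therefore generalize the right side of Eq.~(\ref{eq:one}).

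\subsection{Definition of the gFDR loop integral}

Let $\theta^a$, $a=1,\dots,4$, be anticommuting variables with left derivatives $d_a$. Let $C^{ab}$ be antisymmetric, with $C^{12}=C^{34}=1$ as its only independent non-zero entries. We define a Gaussian average and two operators by
\begin{equation}
\label{eq:av}
\av1=1\,,\qquad\av{\theta^au}=C^{ab}\av{d_bu}\,,\qquad
d^{*a}=\theta^a-C^{ab}d_b\,,\qquad N=d^{*a}d_a\,.
\end{equation}
One has $\{d_a,d^{*b}\}=\delta_a^b$ and $\{d^{*a},d^{*b}\}=0$. The functions of $\theta$ are thus spanned by 16 \emph{modes} $d^{*a_1}\cdots d^{*a_l}1$, on which $N=l=0,\dots,4$. The coefficient of the mode $l=0$ in $u$ is $\av u$.

We let the $SU(N_c)$ gluon $A_\alpha$ and the ghosts $c,\bar c$ depend on $x$ and $\theta$, and add a Grassmann-odd adjoint field $\phi_a(x,\theta)$. The graded commutators of $\partial_\alpha+gA_\alpha$ and $\mu d_a+g\phi_a$ give
\begin{align}
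F_{\alpha\beta}&=\partial_\alpha A_\beta-\partial_\beta A_\alpha+gA_\alpha\times A_\beta\,,\nonumber\\
F_{\alpha a}&=\partial_\alpha\phi_a-\mu\,d_aA_\alpha+gA_\alpha\times\phi_a\,,\\
F_{ab}&=\mu\,(d_a\phi_b+d_b\phi_a)+g\,\phi_a\times\phi_b\,,\nonumber
\end{align}
where $(X\times Y)^C=f^{ABC}X^AY^B$ and the generators are anti-Hermitian. All three are covariant under gauge transformations depending on $x$ and $\theta$.

The $n_f$ quarks are ordinary fields $\psi_f(x)$ and couple to the gluon at $\theta=0$. The external photon $a_\alpha$ and Higgs field $H$ enter through
\begin{equation}
\label{eq:ext}
D_\alpha=\partial_\alpha+gA_\alpha(x,0)+ieQ_fa_\alpha(x)\,,\qquad
m_f(x)=m_f\,\big(1+H(x)/v\big)\,.
\end{equation}
With $G=\partial_\alpha A_\alpha-\mu\,d^{*a}\phi_a$, the Lagrangian is
\begin{align}
\label{eq:L}
{\cal L}={}&\Big\langle\tfrac14F_{\alpha\beta}F_{\alpha\beta}
+\tfrac12C^{ab}F_{\alpha b}F_{\alpha a}
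-\tfrac14C^{aa'}C^{bb'}F_{a'b'}F_{ab}
+\tfrac12G^2-\bar c\,sG\Big\rangle\nonumber\\
&+\sum_f\bar\psi_f\big(\slashed D+m_f(x)\big)\psi_f\,.
\end{align}
Here $s$ is the BRST operator. It anticommutes with $\theta^a$ and $d_a$, and
\begin{gather}
sA_\alpha=\partial_\alpha c+gA_\alpha\times c\,,\qquad
s\phi_a=-\mu\,d_ac-g\,\phi_a\times c\,,\qquad
sc=-\tfrac g2\,c\times c\,,\nonumber\\
s\psi=-g\,c(x,0)\,\psi\,,\qquad s\bar\psi=-g\,\bar\psi\,c(x,0)\,,\qquad s\bar c=G\,.
\end{gather}
Since $s^2=0$ on all fields but $\bar c$, the action is $s$-invariant.

The propagators, derived in appendix~\ref{app:rules}, are of Feynman-gauge type:
\begin{equation}
\label{eq:prop}
\frac1{q^2+\mu^2(N+\kappa)}\,,\qquad
\kappa=0\ \text{ for }A_\alpha,\,c\,,\qquad\kappa=1\ \text{ for }\phi_a\,.
\end{equation}
We call these lines \emph{gauge lines}. The \emph{light} fields are $\av{A_\alpha}$, $\av c$, $\av{\bar c}$ and the quarks. Restricted to them, ${\cal L}$ is the Lagrangian of QCD. All other modes have masses proportional to $\mu$ and are called \emph{heavy}.

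A gFDR Green's function is obtained in three steps.
\begin{enumerate}
\item Write the diagrams of Eq.~(\ref{eq:L}) with light external legs, and sum over the modes of the internal lines. From now on, a diagram includes this finite sum.
\item Replace the integrand $J$ of each closed quark loop, traced with open Lorentz indices, by $\Delta_\mu\bar J$.
\item Integrate over four-dimensional loop momenta, add the diagrams and apply $\LIM$.
\end{enumerate}
The parameters $g$ and $m_f$ are finite, and there are no counterterms. By Eq.~(\ref{eq:one}), a one-loop quark loop takes exactly its FDR value.

Step 2 has a Lagrangian form. For each flavour, add doublets $\chi$ that transform like $\psi_f$, with
\begin{equation}
\label{eq:chi}
{\cal L}_\chi=\bar\chi\big(\slashed D+m_f(x)\,\tau_3+\sqrt\sigma\,\tau_1\big)\chi\,,
\end{equation}
where the $\tau_i$ are Pauli matrices. Multiplied by $\tau_3$, the free kinetic operator becomes $i(\tau_3\slashed q+\sqrt\sigma\,\tau_2)+m_f$. As $\tau_2$ anticommutes with $\tau_3\gamma_\alpha$, a $\chi$ loop equals $2\bar J(\sigma)$. Step 2 amounts to giving these loops multiplicity $-1$ for $\sigma=2\mu^2$ and $1/2$ for $\sigma=4\mu^2$. We count the $\chi$ among the heavy fields.

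\subsection{Convergence and shift invariance}

\begin{theorem}
\label{th:uv}
Every connected diagram with at least one external leg has negative ultraviolet (UV) degree of divergence in every subspace of its four-dimensional loop momenta.
\end{theorem}

\begin{proof}
Write an operator on functions of $\theta$ as a sum of monomials $\theta^Id_J$, with $I,J\subset\{1,2,3,4\}$, and call the largest $|J|$ its order. The order of a product is at most the sum of the orders. Let $\Str$ be the trace over even functions minus the trace over odd ones. Then
\begin{equation}
\label{eq:str}
\Str O=0\qquad\text{if $O$ has order at most three.}
\end{equation}
Indeed, only monomials with $I=J$ have diagonal entries. Pick $a\notin J$. Two basis monomials that differ by the factor $\theta^a$ have the same diagonal entry and opposite parity, so they cancel.

Since $N$ has eigenvalues $0,\dots,4$, Newton's interpolation formula is exact:
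\begin{equation}
\label{eq:newton}
\frac1{q^2+\mu^2(N+\kappa)}=\sum_{r=0}^4
\frac{(-\mu^2)^r\,N(N-1)\cdots(N-r+1)}{\prod_{l=0}^r\big(q^2+(l+\kappa)\mu^2\big)}\,.
\end{equation}
Insert this on every gauge line, and split the vertices into monomials. Each resulting term is a function of the momenta times a numerical sum over modes. The operator $N$ has order two. In the vertices, $d_a$ and $d^{*a}$ have order one and come with a factor $\mu$. Hence a line or vertex with an explicit factor $\mu^k$ carries an operator of order at most $k$.

Take a cycle of the diagram that is not a closed quark loop, and fix the modes of all gauge lines outside it. Those lines then act on the cycle as given functions of $\theta$, that is, as operators of order zero. The cycle may run along a stretch of quark line between two gauge lines with modes $u$ and $u'$. Such a stretch contributes
\begin{equation}
u(0)\,u'(0)=\av{u\,\theta^1\theta^2\theta^3\theta^4\,u'}\,,
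\end{equation}
which is again an operator of order zero. The sum over the modes of the cycle is that of a one-loop diagram in a background. Up to a sign, it is the supertrace of the product of the operators met along the cycle. By Eq.~(\ref{eq:str}), the term vanishes unless the lines and vertices of the cycle carry at least four explicit powers of $\mu$. A closed quark loop also gains four powers, by Eq.~(\ref{eq:diff}). So in every non-zero term, \emph{every cycle} has lost at least four powers of momentum.

Now let the loop momenta grow along a subspace. The lines whose momenta grow form a subgraph without bridges, so each of its connected components contains a cycle. The ordinary degree of a component is at most four minus the total dimension of its legs, hence at most three. Neither Eq.~(\ref{eq:newton}) nor Eq.~(\ref{eq:diff}) raises the degree of any subgraph, and the cycle lowers it by four. Each component therefore has degree at most $-1$.
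\end{proof}

By Weinberg's theorem~\cite{Weinberg60}, the integrals converge absolutely in the UV. At finite $\mu$ one may therefore shift loop momenta, cancel numerators against denominators and insert integrated subdiagrams into larger ones. The last property is the sub-integration consistency that has to be imposed separately in FDR~\cite{PP1}. Strictly four-dimensional identities may also be applied to the regulated integrand, which is not always safe for the unregulated integrands of implicit methods~\cite{BCP}.

\subsection{Gauge invariance}

Add sources for the BRST variations of $\av{A_\alpha}$, $\av c$, $\psi$ and $\bar\psi$, and call the first one $K_\alpha$. They have dimensions $2$, $2$, $3/2$ and $3/2$, and Theorem~\ref{th:uv} covers their vertices. Let $\Gamma$ generate the diagrams with light legs that cannot be disconnected by cutting one \emph{light} line. As arguments of $\Gamma$, the symbols $A$, $c$, $\bar c$ denote the light modes.

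We first continue the diagrams to $n$ dimensions. This is only a tool of the proof. Eqs.~(\ref{eq:L}) and~(\ref{eq:chi}) describe finitely many local fields with polynomial interactions and no $\gamma_5$, so the action principle of DR applies~\cite{BM}. Its identities are polynomial in the multiplicities of the $\chi$, and hold for the values chosen above.

Use the $s$-invariance of the action with currents coupled to the light fields only. Since $\av{d^{*a}u}=0$,
\begin{equation}
s\av{\bar c}=\partial_\alpha\av{A_\alpha}\,,\qquad
\frac{\delta}{\delta\av{\bar c}}\int{\cal L}=-\partial_\alpha\,s\av{A_\alpha}\,.
\end{equation}
The variation of each light field is thus either linear in light fields or coupled to its own source. The identities for the connected functional are therefore those of QCD, and so are their Legendre transforms~\cite{ZJ}. For $\hat\Gamma=\Gamma-\frac12\int(\partial\cdot A)^2$ they read
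\begin{equation}
\label{eq:ZJ}
(\hat\Gamma,\hat\Gamma)=0\,,\qquad
\hat\Gamma\ \text{depends on }\bar c\text{ and }K_\alpha\text{ only through }K_\alpha+\partial_\alpha\bar c\,.
\end{equation}
The bracket is the usual antibracket of the light fields with their BRST sources. In addition, $\hat\Gamma$ is invariant under electromagnetic gauge transformations, which act linearly. These statements hold for every $\mu$.

\subsection{Infrared behaviour}
\label{sec:ir}

We take the external momenta to be Euclidean and non-exceptional. IR power counting~\cite{IR} states that Green's functions are then finite, provided that the subdiagrams with only massless legs generate no vertex of dimension below four at zero momentum.

Rotational invariance excludes such vertices if they have an odd number of vector indices. The second of Eqs.~(\ref{eq:ZJ}) excludes $\bar cc$. A massless quark line carries an odd number of Dirac matrices, which excludes $\bar\psi\psi$. Only a gluon mass remains. Suppose that it is absent below $\ell$ loops. The $\ell$-loop gluon self-energy is then continuous at zero momentum. It is also transverse by Eq.~(\ref{eq:ZJ}), so it vanishes there.

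As with any dimensionful cutoff, the gluon mass cancels between diagrams. In step 3, these subdiagrams are therefore integrated and added before the momenta of their legs are integrated. Together with Theorem~\ref{th:uv}, this shows that $\Gamma$ has no pole at $n=4$. Its value there is given by the four-dimensional integrals, which consequently obey Eq.~(\ref{eq:ZJ}).

\subsection{gFDR versus DR}

The heavy modes have wrong statistics or wrong-sign kinetic terms. Our main result is that they leave no unphysical trace in $\Gamma_{\rm gFDR}=\LIM\Gamma$.

\begin{theorem}
\label{th:main}
There are power series $z_g,z_m,z_A,z_c,z_\psi=1+{\cal O}(g^2)$, whose coefficients are finite and depend only on $N_c$ and $n_f$, such that to all orders
\begin{equation}
\label{eq:main}
\Gamma_{\rm gFDR}\big[A,c,\psi;\,g,m_f(x),a\big]=
\Gamma_{\MS}\big[z_A^{1/2}A,\,z_c^{1/2}c,\,z_\psi^{1/2}\psi;\;z_gg,\;z_mm_f(x),\;a\big]+P\,.
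\end{equation}
Both sides are taken at the scale $\mur$, and $\bar c,\bar\psi$ are rescaled like $c,\psi$. The gauge parameter on the right is $\xi=z_A$. The term $P$ is a finite local functional of the external fields alone, made of $(\partial_\alpha a_\beta-\partial_\beta a_\alpha)^2$, $(\partial m_f)^2$ and $m_f^2m_{f'}^2$.
\end{theorem}

The proof uses two published results.
\begin{enumerate}
\item[(i)] \emph{Large-mass expansion}~\cite{Smirnov}. The large-$\mu$ expansion of a Euclidean diagram in DR is a sum over the subgraphs that contain all heavy lines and whose components are irreducible with respect to light lines. Each component is Taylor expanded in its external momenta and light masses, and inserted as a vertex in the remaining diagram. The expansion holds for each coefficient of the Laurent series in $\epsilon$.
\item[(ii)] \emph{Solution of the Slavnov--Taylor identities}~\cite{ZJ}. Consider a local functional of dimension four that has the global symmetries of QCD, reduces to the QCD action at lowest order and satisfies Eq.~(\ref{eq:ZJ}). It is the QCD action with rescaled fields, sources, coupling and masses.
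\end{enumerate}

\begin{proof}
Let $\nu$ be the scale of DR, in the $\MS$ convention. Summing (i) over diagrams, the expansion of $\Gamma$ is the functional computed in DR from a local action for the light fields. We write this action as $\frac12\int(\partial\cdot A)^2+S$, where $S$ consists of the QCD vertices and the Taylor-expanded components.

We count $m_f(x)$ and $a_\alpha$ as fields of dimension one. The Lagrangian is invariant under $\mu\to-\mu$, $\phi_a\to-\phi_a$, so the integrands are rational in $\mu^2$. Dimensional analysis then gives, up to a constant,
\begin{equation}
\label{eq:S}
S=\mu^2S_2+S_4+\mu^{-2}S_6+\dots
\end{equation}
Here $S_k$ has dimension $k$, and its $\ell$-loop part depends on $\mu$ only through $(\nu/\mu)^{2\ell\epsilon}$.

\emph{The action $S$ satisfies Eq.~(\ref{eq:ZJ}).} A term of the expansion of $\hat\Gamma$ in which $h$ loops lie inside the expanded components is proportional to $\mu^{2j-2h\epsilon}$, with $j$ an integer. For generic $\epsilon$, different values of $h$ give independent functions of $\mu$. The terms in which all loops lie inside are exactly those of $S$. The antibracket adds no loop. Selecting $h=\ell$ in the $\ell$-loop part of Eq.~(\ref{eq:ZJ}) therefore gives $(S,S)=0$. The linear identities are inherited in the same way.

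\emph{The term $S_2$ contains no quantum field.} The ghost equation and electromagnetic gauge invariance leave only
\begin{equation}
S_2=\int\Big(b\,A_\alpha A_\alpha+b'\sum_fm_f(x)^2\Big)\,.
\end{equation}
The second term drops out of the antibracket. At order $\mu^2$, the identity $(S,S)=0$ reads $(S_2,S_4)=0$, or
\begin{equation}
b\int A_\alpha\frac{\delta S_4}{\delta K_\alpha}=0\,.
\end{equation}
The part of $\delta S_4/\delta K_\alpha$ linear in the fields is $(1+{\cal O}(g^2))\,\partial_\alpha c$. Hence $b=0$.

It follows that $(S_4,S_4)=0$. It also follows that no positive power of $\mu$ can enter a loop and compensate a vertex of $S_6,S_8,\dots$. Writing $\Gamma[S_4]$ for the functional computed from $S_4$ and the gauge-fixing term, we obtain
\begin{equation}
\label{eq:dec}
\Gamma=\mu^2b'\int\sum_fm_f(x)^2+\Gamma[S_4]+{\cal O}(\mu^{-2}\ln^k\mu)\,,
\end{equation}
where $k$ depends on the order in $g$ and $\epsilon$.

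\emph{The term $S_4$ is a bare QCD action.} By electromagnetic gauge invariance, $a_\alpha$ appears in $S_4$ only in the covariant derivative of the quarks and in its own kinetic term. A term $m_f^2A_\alpha A_\alpha$ is excluded by $(S_4,S_4)=0$, as $b$ was. Closed loops are even in $m_f(x)$, which excludes $m_{f'}\bar\psi_f\psi_f$ for $f'\ne f$. By (ii), $S_4$ is the QCD action with rescaled fields, coupling $Z_gg$ and masses $Z_mm_f(x)$, plus terms of the form $P$. The $Z$ are vacuum integrals at zero quark masses, and so do not depend on the flavour.

\emph{These $Z$ renormalize QCD.} Choose $\nu=\mu$. The $Z$ are then independent of $\mu$, and each Laurent coefficient of $\Gamma[S_4]$ is a polynomial in $\ln\mu$. The left side of Eq.~(\ref{eq:dec}) has no pole. Since asymptotic expansions are unique, $\Gamma[S_4]$ has none either. Its value at $\epsilon=0$ and $\mu=\mur$ is $\LIM\Gamma$.

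It remains to compare with $\MS$. Suppose that through $\ell-1$ loops the $Z$ equal the $\MS$ constants composed with rescalings $z(\epsilon)$ regular at $\epsilon=0$. The two $\ell$-loop functionals then differ only by the tree-level insertion of the difference of the $\ell$-loop constants. Both are finite, so this difference has no pole, and it defines the $\ell$-loop terms of the $z(\epsilon)$. The same argument applies to $P$. Setting $\epsilon=0$ gives Eq.~(\ref{eq:main}). The gauge-fixing term is not rescaled, which gives $\xi=z_A$.
\end{proof}

Locality and unitarity are thus the same in gFDR as in $\MS$. The constants $Z$ occur only in the proof and are never needed in a calculation. Eq.~(\ref{eq:dec}) also shows that vertices with quark, gluon or ghost legs contain no positive power of $\mu$. For them $\LIM$ commutes with products, so reducible Green's functions can be assembled from finite lower-order results.

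\subsection{gFDR versus other four-dimensional regulators}

At finite $\mu$, our rules are a gauge-invariant regularization, and they should be compared with the existing ones.

The lattice works to all orders~\cite{Reisz}, but breaks rotational invariance and has infinitely many vertices. The scheme of Bakeyev and Slavnov~\cite{BS} combines a gluon propagator falling like $q^{-12}$ with Pauli--Villars determinants. In its local form, the Slavnov--Taylor identities hold up to terms that vanish when the cutoff is removed. The $SU(N|N)$ regulator~\cite{AKMT}, which is the closest to ours, is proven to all orders for pure Yang--Mills theory. It needs covariant higher derivatives and, in four dimensions at finite $N$, a preregulator for conditionally convergent one-loop diagrams. The BRST-invariant Pauli--Villars Lagrangian of~\cite{Hiller} contains a non-local ghost interaction.

Eqs.~(\ref{eq:L}) and~(\ref{eq:chi}) are local, rotationally invariant, at most quartic in the fields and at most of second order in derivatives. They include quarks, need no preregulator and satisfy the identities exactly at finite $\mu$.

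\section{$H\to\gamma\gamma$ to all orders}
\label{sec:H}

\subsection{The result}

The quark-mediated amplitude ${\cal M}$ is the term of $\Gamma$ that is linear in $H$ and quadratic in $a_\alpha$. Colour conservation excludes diagrams reducible in a gluon line. The factors $z_A$, $z_c$ and $z_\psi$ do not enter, and $P$ has no such term. Moreover, $z_m$ multiplies the whole function $m_f(x)$ of Eq.~(\ref{eq:ext}), so $H/v$ is not rescaled. Theorem~\ref{th:main} gives
\begin{equation}
\label{eq:H}
{\cal M}_{\rm gFDR}(\alpha_S,m_f,\mur)={\cal M}_{\MS}(z_g^2\alpha_S,\,z_mm_f,\,\mur)\,.
\end{equation}
This holds at every order in $\alpha_S$, for any quark masses, and includes the singlet diagrams. It is proven for Euclidean momenta and extends to physical kinematics by analytic continuation. Both this continuation and the limit $m_{\rm top}\to\infty$ are taken after $\LIM$.

The statement of~\cite{DP} corresponds to the first order of Eq.~(\ref{eq:H}). For $m_{\rm top}\to\infty$ the one-loop amplitude ${\cal M}^{(1)}$ depends neither on $\alpha_S$ nor on $m_{\rm top}$. The $z$ therefore drop out at two loops, and the known factor $1-\alpha_S/\pi$~\cite{Djouadi} results with no renormalization at all.

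\subsection{Renormalization}

At higher orders or finite masses, the parameters must be fixed by measurements. When the reference observables are also computed in gFDR, the $z$ cancel from all predictions. They are needed only if $\MS$ parameters are used as input. In appendix~\ref{app:z} we find
\begin{equation}
\label{eq:z}
z_m=1-\frac52\,C_F\frac{\alpha_S}{4\pi}+{\cal O}(\alpha_S^2)\,,\qquad
z_g^2=1-k_g\frac{\alpha_S}{4\pi}+{\cal O}(\alpha_S^2)\,,
\end{equation}
with
\begin{equation}
\label{eq:k}
k_g=N_c\left(\frac13+\frac{11}3\ln\frac{256}{81}+\frac23\ln\frac{3645}{4096}\right).
\end{equation}
The rational term $N_c/3$ is the one-loop coupling shift of FDR~\cite{PP1}. The logarithms come from the ratios of the heavy masses.

This is enough to determine the heavy-top amplitude in gFDR at three loops. For $N_c=3$ and five massless flavours, the published non-singlet $\MS$ coefficient of $(\alpha_S/\pi)^2$ is $-\frac{31}{24}-\frac74\ln(\mur^2/m_{\rm top}^2)$~\cite{Steinhauser,MM}. Eq.~(\ref{eq:H}) adds $k_g/4$ to it, so that
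\begin{equation}
\label{eq:3loop}
\frac{{\cal M}^{\rm ns}_{\rm gFDR}}{{\cal M}^{(1)}}=1-\frac{\alpha_S}\pi
+\Big(\frac{\alpha_S}\pi\Big)^2\left[-\frac{25}{24}+\frac{11}4\ln\frac{256}{81}
+\frac12\ln\frac{3645}{4096}-\frac74\ln\frac{\mur^2}{m_{\rm top}^2}\right]+{\cal O}(\alpha_S^3)\,.
\end{equation}
The singlet terms start at three loops and keep the values given in~\cite{MM}. Eq.~(\ref{eq:3loop}) is a consequence of Theorem~\ref{th:main}, and not an independent evaluation of the three-loop diagrams.

\section{Conclusions}

We have shown that a four-dimensional loop integration without counterterms, previously established for QCD up to two loops, is possible at every order. In gFDR
\begin{itemize}
\item each diagram is UV convergent in four dimensions;
\item the non-abelian Slavnov--Taylor identities hold exactly;
\item subdiagrams need no separate prescription;
\item off-shell QCD Green's functions and the $H\to\gamma\gamma$ amplitude agree with $\MS$ after a finite renormalization.
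\end{itemize}

These statements concern gFDR. They do not establish the original FDR rule beyond two loops, where Eq.~(\ref{eq:mismatch}) would have to be dealt with. The price of gFDR is the presence of $\phi_a$ lines and of several regulator masses, and we make no claim that it is faster than DR. Chiral gauge couplings, dynamical scalars and IR-divergent on-shell amplitudes are not covered by our proofs and remain to be studied.

\appendix

\section{The three-loop mismatch}
\label{app:three}

Let $F=1/(\bar D_1^2\bar D_2^2\bar D_3^2\bar D_4)$. In Eq.~(\ref{eq:mismatch}) the unbarred squares cancel by Eq.~(\ref{eq:stu}). Seven terms $\pm\mu^2|_x\,F$ remain, where $x$ runs over the seven momenta. Following~\cite{DP}, each is expanded like $q_x^2F$.

The integrand $F$ has overall degree $-2$, and its subdiagrams have degree $-2$ or $-4$. All divergences of $q_x^2F$ are thus logarithmic. The overall vacuum is subtracted for every $x$. The vacuum of a subdiagram of degree $-2$ is subtracted exactly when $q_x$ depends on the loop momenta of that subdiagram, and in the same way for all such $x$.

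A one-loop subdiagram involves two of the $q_i$ and two of the $q_{1j}$. A two-loop subdiagram involves three of each. All subtractions that involve a proper subdiagram therefore cancel in the signed sum. For nested subtractions, this follows by counting with the innermost subdiagram. Only the overall subtraction is left, with weight $4-3=1$, and the integral equals
\begin{equation}
\lim_{\mu\to0}\mu^2\int d^4q_1d^4q_2d^4q_3\,\big(F-F|_{m=0}\big)
=-\mu^2\int d^4q_1d^4q_2d^4q_3\,F|_{m=0}\,.
\end{equation}
The Fourier transforms of $1/\bar q^2$ and $1/\bar q^4$ are $\mu K_1(\mu r)/(4\pi^2r)$ and $K_0(\mu r)/(8\pi^2)$. Hence
\begin{equation}
\mu^2\int d^4q_1d^4q_2d^4q_3\,F|_{m=0}
=4\pi^6\int_0^\infty\!dt\,t^2K_0^3K_1
=2\pi^6\int_0^\infty\!dt\,t\,K_0^4=\frac74\pi^6\zeta(3)\,.
\end{equation}
We have used $K_1=-K_0'$ and the known moment $\int_0^\infty dt\,tK_0^4=7\zeta(3)/8$~\cite{BBBG}.

\section{Feynman rules}
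\label{app:rules}

From $\av{d^{*a}(uv)}=0$ one obtains, for $u$ of Grassmann parity $|u|$,
\begin{equation}
\label{eq:ibp}
C^{ab}\av{(d_bu)\,v}=(-1)^{|u|}\av{u\,d^{*a}v}\,.
\end{equation}
It follows that $N$ is symmetric for the pairing $\av{uv}$, and that this pairing is non-degenerate at each level $l$.

For odd $u_a$ and $v_a$, the product $u\cdot v=C^{ab}u_bv_a$ is symmetric. Put $\varphi=d^{*a}\phi_a$, and note that
\begin{equation}
d^{*a}(d_a\phi_b+d_b\phi_a)=(N+1)\phi_b-d_b\varphi\,.
\end{equation}
By Eq.~(\ref{eq:ibp}), the quadratic parts of the first four terms of Eq.~(\ref{eq:L}) are, under $\int d^4x\,\av{\cdots}$,
\begin{align}
\tfrac14F_{\alpha\beta}F_{\alpha\beta}&\to-\tfrac12A_\alpha\partial^2A_\alpha-\tfrac12(\partial\cdot A)^2\,,\nonumber\\
\tfrac12C^{ab}F_{\alpha b}F_{\alpha a}&\to-\tfrac12\phi\cdot\partial^2\phi+\tfrac12\mu^2A_\alpha NA_\alpha+\mu\,(\partial\cdot A)\,\varphi\,,\nonumber\\
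-\tfrac14C^{aa'}C^{bb'}F_{a'b'}F_{ab}&\to\tfrac12\mu^2\,\phi\cdot(N+1)\phi-\tfrac12\mu^2\varphi^2\,,\nonumber\\
\tfrac12G^2&\to\tfrac12(\partial\cdot A)^2-\mu\,(\partial\cdot A)\,\varphi+\tfrac12\mu^2\varphi^2\,.
\end{align}
Also $sG=(\partial^2-\mu^2N)c+{\cal O}(g)$. The complete quadratic part is therefore
\begin{equation}
\Big\langle\tfrac12A_\alpha(-\partial^2+\mu^2N)A_\alpha
+\tfrac12\phi\cdot\big(-\partial^2+\mu^2(N+1)\big)\phi
+\bar c\,(-\partial^2+\mu^2N)\,c\Big\rangle\,,
\end{equation}
which gives Eq.~(\ref{eq:prop}). The vertices are the cubic and quartic terms of Eq.~(\ref{eq:L}).

Only four modes are non-zero at $\theta=0$, namely $1$, $h=\theta^1\theta^2-1$, $h'=\theta^3\theta^4-1$ and $hh'$. They are orthogonal to each other and to the remaining modes. Their levels are $0,2,2,4$, and the averages of their squares are $1,-1,-1,1$. A gluon with both ends on quark lines thus has the propagator
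\begin{equation}
\label{eq:qq}
\delta_{\alpha\beta}\left(\frac1{q^2}-\frac2{q^2+2\mu^2}+\frac1{q^2+4\mu^2}\right)
=\frac{8\mu^4\,\delta_{\alpha\beta}}{q^2(q^2+2\mu^2)(q^2+4\mu^2)}\,.
\end{equation}
The weights are those of Eq.~(\ref{eq:diff}). No other gauge line occurs in $H\to\gamma\gamma$ at two loops, so the diagrams at that order are the ones of~\cite{DP}.

\section{The one-loop conversion factors}
\label{app:z}

We compute $Z_m$ and $Z_g$ at $\nu=\mu$ and compare them with their $\MS$ values. Write $\lambda(M^2)=1/\epsilon-\ln(M^2/\mu^2)$.

Consider the quark self-energy with a gluon propagator $\delta_{\alpha\beta}/(q^2+M^2)$, expanded to first order in the quark momentum and mass. With $y$ the Feynman parameter of the gluon, its contribution to $Z_m$ is $C_F\alpha_S/(4\pi)$ times
\begin{equation}
\frac1\epsilon\int_0^1dy\,\big[n-(n-2)y\big]\Big(\frac{yM^2}{\mu^2}\Big)^{-\epsilon}
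=3\lambda(M^2)+\frac52+{\cal O}(\epsilon)\,.
\end{equation}
In the sum over the two heavy terms of Eq.~(\ref{eq:qq}) the logarithms cancel, and
\begin{equation}
Z_m=1-C_F\frac{\alpha_S}{4\pi}\Big(\frac3\epsilon+\frac52\Big)\,.
\end{equation}
The pole is that of $\MS$, and the remainder is $z_m$ in Eq.~(\ref{eq:z}).

The factor $z_g$ can be read off from correlators of the external fields, which do not depend on the gauge fixing. We may therefore make $G$ covariant with respect to a $\theta$-independent background gluon. The calculation of appendix~\ref{app:rules} goes through with covariant derivatives, and gives in addition only the usual magnetic coupling of the vectors. The standard one-loop threshold corrections~\cite{threshold} then apply. A field of mass $M$ adds $b\,\lambda(M^2)$ to $16\pi^2/(Z_gg)^2$, with $b$ as follows. Here $w_l=(-1)^l\binom4l$, and the sign of a multiplicity accounts for statistics.
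\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\hline
field & $b$ & $M^2/\mu^2$ & multiplicity\\
\hline
$A_\alpha$ with its ghosts & $N_c\big(\frac{n-2}6-4\big)=-N_c\frac{11+\epsilon}3$ & $l\quad(1\le l\le4)$ & $w_l$\\
$\phi_a$ & $N_c/6$ & $l+1\quad(0\le l\le4)$ & $-4w_l$\\
heavy Dirac fields & $2/3$ & $2,\ 4$ & $-2n_f,\ n_f$\\
\hline
\end{tabular}
\end{center}
The sums needed are
\begin{equation}
\sum_{l=0}^4w_l=0\,,\qquad
\sum_{l=1}^4w_l\ln l=\ln\frac{256}{81}\,,\qquad
\sum_{l=0}^4w_l\ln(l+1)=\ln\frac{3645}{4096}\,.
\end{equation}
They give
\begin{equation}
\frac{16\pi^2}{(Z_gg)^2}=\frac{16\pi^2}{g^2}
+\frac1\epsilon\Big(\frac{11}3N_c-\frac23n_f\Big)+k_g\,,
\end{equation}
with $k_g$ as in Eq.~(\ref{eq:k}). The pole reproduces the one-loop $\beta$ function of QCD, as Theorem~\ref{th:main} requires, and the finite part gives $z_g^2$.

\end{document}
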